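# Supersingular Hecke modules which come from representations of GL_n

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F/\mathbb Q_p$ be unramified and let $\mathcal H$ be the mod $p$ pro-$p$ Iwahori–Hecke algebra of $\mathrm{GL}_n(F)$. We ask which simple supersingular $\mathcal H$-modules embed into the invariants of an irreducible admissible representation. If $F\neq\mathbb Q_p$, every generic one does. If $F=\mathbb Q_p$ and $n\ge3$, we give an explicit sufficient condition and an explicit obstruction. Together they settle the generic case for $n=3,4$. The proportion of modules satisfying the sufficient condition, in the limit of large $p$, tends to $1$ exponentially in $n$.

## 1 Introduction

Let $F/\mathbb Q_p$ be unramified of degree $f$, with residue field $\mathbb F_q$, and let $k=\overline{\mathbb F}_p$. Let $G=\mathrm{GL}_n(F)$ with $n\ge 2$, let $I_0$ be its upper triangular pro-$p$ Iwahori subgroup, and let $\mathcal H$ be the Hecke $k$-algebra of $(G,I_0)$.

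Vignéras and Ollivier found a numerical correspondence between simple supersingular $\mathcal H$-modules of dimension $n$ and irreducible Galois representations of dimension $n$ (see [Vig], [Oll]). Grosse-Klönne realized it by a functor [GK1], [GK3], and worked out analogues for the other classical groups [GK2]. To apply such a functor to representations of $G$, one composes it with $\pi\mapsto\pi^{I_0}$. One therefore needs to know which supersingular modules come from $G$.

Call a simple $\mathcal H$-module *realizable* if it embeds into $\pi^{I_0}$ for some irreducible admissible $k$-representation $\pi$. For $n=2$, all simple supersingular modules are realizable [Pas]. For $n\ge3$, admissible supersingular representations exist [HKV], but that construction does not prescribe their Hecke modules.

Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be a character of $(\mathbb F_q^\times)^n$ with $\lambda_i\ne\lambda_{i+1}$ for all $i\in\mathbb Z/n$, and let $b\in k^\times$. These data define a standard supersingular module $M(\lambda,b)$, recalled in subsection 3.1. If $F=\mathbb Q_p$, define $1\le k_i\le p-2$ by
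$$\lambda_i\lambda_{i+1}^{-1}(x)=x^{k_i}\qquad(i\in\mathbb Z/n).$$
*Generic* is defined in subsection 2.1. For $F=\mathbb Q_p$ it means that all $\lambda_i\lambda_j^{-1}$, $i\neq j$, have exponents in $[N,p-1-N]$, where $N$ depends only on $n$.

**Theorem A.** *If $F\ne\mathbb Q_p$ and $\lambda$ is generic, then $M(\lambda,b)$ is realizable.*

**Theorem B.** *Let $F=\mathbb Q_p$ and $n\ge3$.*

*(a) If $\lambda$ is generic and there is a $j\in\mathbb Z/n$ with*
$$k_{j-1}+k_j\ge p\quad\text{and}\quad k_j+k_{j+1}\ge p,\tag{1}$$
*then $M(\lambda,b)$ is realizable.*

*(b) If $k_i+k_{i+1}\le p-4$ for all $i$, then $\mathrm{Hom}_{\mathcal H}(M(\lambda,b),\pi^{I_0})=0$ for every smooth representation $\pi$.*

*(c) If $\lambda$ is generic, then $M(\lambda,b)$ is a subquotient of $\pi^{I_0}$ for some irreducible admissible supersingular $\pi$.*

For $n=3,4$ it follows that a generic module is realizable if and only if $\sum k_i\ne p-1$. For arbitrary $n$, at least a proportion $1-(2/3)^{\lfloor (n-1)/3\rfloor}$ of the simple supersingular modules is realizable as $p\to\infty$. For $n\ge5$ some generic $\lambda$ satisfy the hypothesis of neither (a) nor (b). We do not decide their realizability, and our existence results do not cover non-generic $\lambda$ or ramified $F$.

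For existence we must find a vector killed by the Hecke operators of all $n$ affine simple reflections. No parahoric subgroup contains all of these reflections. We choose a tame Galois representation for which one operator has a nonzero kernel on a space of automorphic forms. Weight elimination, applied to two reflections at a time, then forces the other operators to vanish on this kernel. The global input is due to Emerton–Gee [EG] and Le–Le Hung–Levin [LLHL].

Combining parahoric induction with weight elimination goes back to weight cycling [EGH]. The closest earlier work is [FLLMR], where a Galois representation is chosen so that only one constituent of an induced representation is modular, in order to prove non-admissibility of universal supersingular representations. The obstruction (b) is local. It uses the fact that the $p$-th power of a root element is nontrivial modulo $p^2$, the classical reason why $\mathrm{SL}_2(\mathbb Z/p^2)\to \mathrm{SL}_2(\mathbb F_p)$ does not split.

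Section 2 turns weight elimination into linear inequalities. Section 3 contains the facts about parahoric subgroups that we need. The theorems are proved in section 4.

## 2 Serre weights

### 2.1 Generic pairs

Put $K=\mathrm{GL}_n(\mathcal O_F)$ and $\overline G=\mathrm{GL}_n(\mathbb F_q)=K/K_1$. Let $X=(\mathbb Z^n)^f$ and $W=S_n^f$, with factors indexed by $\mathbb Z/f$, and let $\varphi$ be the Frobenius shift of the factors. The characters of the diagonal torus $\overline T$ form the group $X/(p-\varphi)X$. Let $\eta\in X$ have all components equal to $(n-1,\dots,1,0)$. Let $\varepsilon_i$ be the standard basis of $\mathbb Z^n$, and put $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $i\in\mathbb Z/n$, so that $\alpha_0=\varepsilon_n-\varepsilon_1$.

For $p$-restricted $\nu\in X$, let $V(\nu)$ be the irreducible $\overline G$-representation of highest weight $\nu$. Let $X_{\rm reg}$ be the set of $\nu$ whose values on the simple coroots lie in $[0,p-2]$.

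The group $\widetilde W=X\rtimes W$ acts on pairs $(w,\mu)\in W\times X$ by
$$(\nu,\sigma)(w,\mu)=(w',\sigma\mu+(p-w'\varphi)\nu),\qquad w'\varphi=\sigma w\varphi\sigma^{-1}.$$
Write $\sim$ for the resulting equivalence. Put
$$x(w,\mu)=(p-w\varphi)^{-1}\mu\in X\otimes\mathbb R.$$
The element $(\nu,\sigma)$ changes this point from $x$ to $\sigma x+\nu$.

**Definition:** A pair is *$m$-generic* if the value of $x(w,\mu)$ on every coroot has distance at least $m/(p-1)$ from $\mathbb Z$.

Moving $x(w,\mu)$ into the fundamental alcove shows that this agrees with the genericity of [GHS] and [LLHL], up to changing $m$ by a constant depending on $n$.

A sufficiently generic pair determines a Deligne–Lusztig representation $R_w(\mu)$ and a tame inertial type $\tau(w,\mu)$, both depending only on its equivalence class. Let $\mathrm{JH}(w,\mu)$ be the set of constituents of $R_w(\mu)$ modulo $p$. Let $\mathcal W^?(w,\mu)$ be Herzig's set of weights for $\tau(w,\mu)$ [Her]. Both sets consist of weights $V(\nu)$ with $\nu\in X_{\rm reg}$, and for such $\nu$ the following hold.

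* **(W1)** $V(\nu)\in\mathcal W^?(w,\mu)$ if and only if $(w,\mu)\sim(w',\nu'+\eta)$ for some $w'$ and some dominant $\nu'\uparrow\nu$. Here $\uparrow$ is the strong linkage order.
* **(W2)** $V(\nu)\in\mathrm{JH}(w,\mu)$ if and only if $V(\nu^\natural)\in\mathcal W^?(w,\mu)$, where $\nu^\natural+\eta=w_0(\nu+\eta-p\eta)$ and $w_0\in W$ is the longest element.

The first is [GHS, Prop. 10.1.13], and the second is the definition of $\mathcal W^?$. A weight is *obvious* for $(w,\mu)$ if one can take $\nu'=\nu$ in (W1). Since $(w,\nu+\eta-p\eta)\sim(w,\nu+\eta-w\eta)$, we obtain
$$V(\nu)\in\mathrm{JH}(w,\nu+\eta-w\eta)\tag{2}$$
whenever $\nu\in X_{\rm reg}$ and this pair is sufficiently generic.

Fix $N=N(n,f)>8n^2$ so large that these facts, and the results of [LLHL] quoted below, apply to $(N-4n)$-generic pairs for all $\mathrm{GL}_m$ with $m\le n$. A character $\lambda$ is *generic* if $(1,\lambda)$ is $N$-generic. The existence of such a character forces $p>2N$.

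The next lemma is a convex form of the admissibility condition on shapes in [LLHL]. Write $\mathcal P(\xi)$ for the convex hull of $W\xi$.

**Lemma 2.1.** *Let $(w,\mu)$ and $(w',\mu')$ be $(N-4n)$-generic. If $\mathcal W^?(w,\mu)$ meets $\mathrm{JH}(w',\mu')$, then for some $\delta\in\widetilde W$*
$$(p-1)\bigl(x(w,\mu)-\delta x(w',\mu')\bigr)\in\mathcal P(\eta).$$

*Proof:* Let $V(\nu)$ be a common element and put $\omega=\nu+\eta$. By (W1) and (W2), the two pairs are equivalent to pairs $(w_1,\xi_1)$ and $(w_2,\xi_2)$ with
$$\xi_i=\sigma_i\omega+p\nu_i,\qquad \xi_1\in\mathcal P(\omega),\qquad-\xi_2\in\mathcal P(p\eta-\omega),$$
for some $(\nu_i,\sigma_i)\in\widetilde W$. Put $x_i=\sigma_i^{-1}(x(w_i,\xi_i)-\nu_i)$. The geometric series gives
$$px_i=\omega+\sum_{r\ge1}p^{-r}\sigma_i^{-1}(w_i\varphi)^r\xi_i.$$
Both $\omega$ and $p\eta-\omega$ are dominant, so
$$\sigma_1^{-1}(w_1\varphi)^r\xi_1-\sigma_2^{-1}(w_2\varphi)^r\xi_2\in\mathcal P(\varphi^r\omega)+\mathcal P(p\eta-\varphi^r\omega)=p\,\mathcal P(\eta).$$
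Summing over $r$ gives $(p-1)(x_1-x_2)\in\mathcal P(\eta)$. Now apply an element of $\widetilde W$ taking $x_1$ to $x(w,\mu)$. $\square$

### 2.2 Displacements

Fix a generic $\lambda$, lift it to $X$, and put $z=(p-\varphi)^{-1}\lambda$. Let $|\cdot|$ be the supremum norm.

**Definition:** A pair has *displacement* $d\in X\otimes\mathbb R$ if it is equivalent to a pair $(w,\mu)$ with
$$x(w,\mu)=z+(p-w\varphi)^{-1}d.\tag{3}$$

All our displacements will satisfy $|d|\le2n$. Then $|x(w,\mu)-z|\le 2n/(p-1)$, so the pair is $(N-4n)$-generic.

Call $y\in X\otimes\mathbb R$ *excessive* if, in one of its $f$ components and for some $r$, the sum of some $r$ coordinates is at least
$$(n-1)+\dots+(n-r)+\frac N{p-1}.$$

**Lemma 2.2.** *Let $(w,\mu)$ and $(w',\mu')$ have displacements $d$ and $d'$ of norm at most $2n$. If $d-d'$ is excessive, then $\mathcal W^?(w,\mu)\cap\mathrm{JH}(w',\mu')=\emptyset$.*

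*Proof:* Choose representatives satisfying (3). If the intersection is not empty, Lemma 2.1 gives $\delta$ with $|z-\delta z|\le5n/(p-1)$. Genericity forces the Weyl part of $\delta$ to be trivial, and then $\delta=1$ because $5n<p-1$. We have
$$(p-1)(p-w\varphi)^{-1}d=d+(p-w\varphi)^{-1}(w\varphi-1)d,$$
and the last term has norm at most $4n/(p-1)$. The same holds for $d'$. Hence $d-d'$ lies within $8n/(p-1)$ of $\mathcal P(\eta)$. As $N>8n^2$, it is not excessive. $\square$

For a sequence $\mathbf a=(a_1,\dots,a_r)$ of distinct indices, let $V[\mathbf a]$ be the irreducible representation of $\mathrm{GL}_r(\mathbb F_q)$ whose upper unipotent invariants have character $(\lambda_{a_1},\dots,\lambda_{a_r})$. For disjoint sequences $\mathbf a,\mathbf a',\dots$, let $I(\mathbf a;\mathbf a';\dots)$ be the representation of $\overline G$ parabolically induced from $V[\mathbf a]\otimes V[\mathbf a']\otimes\cdots$ and the remaining characters $\lambda_i$. The blocks may be placed in any order.

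For $a\neq a'$, let $g(a,a')\in(0,1)^f$ be the componentwise fractional part of $(\varphi z)_{a'}-(\varphi z)_a$. Its components are at least $N/(p-1)$.

**Lemma 2.3.** *Let $\mathbf a,\mathbf a',\dots$ have lengths $2$ or $3$. In each sequence choose two positions $r<s$ and form the vector*
$$\bigl(g(a_r,a_{r+1})+\dots+g(a_{s-1},a_s)\bigr)(\varepsilon_{a_r}-\varepsilon_{a_s}).$$
*Let $d$ be the sum of these vectors. Then all constituents of $I(\mathbf a;\mathbf a';\dots)$ lie in $\mathrm{JH}(w,\mu)$ for a pair of displacement $d$.*

*Proof:* The inducing representation has a highest weight $\nu$, restricted for the Levi subgroup, with $\nu\equiv\sigma\lambda$ modulo $(p-\varphi)X$ for some $\sigma\in S_n$. Let $w$ be the product of the chosen transpositions, taken in all $f$ components. By (2) for the Levi subgroup and transitivity of Deligne–Lusztig induction, all constituents lie in $\mathrm{JH}(w,\nu+\eta-w\eta)$. With $z_\nu=(p-\varphi)^{-1}\nu\in\sigma z+X$, we have
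$$x(w,\nu+\eta-w\eta)=z_\nu+(p-w\varphi)^{-1}(1-w)(\eta-\varphi z_\nu).$$
Within a block, the differences of consecutive coordinates of $\eta-\varphi z_\nu$ are the $g(a_t,a_{t+1})$. Applying $\sigma^{-1}$ and a translation gives (3). $\square$

**Lemma 2.4.** *Let $(w,\mu)$ satisfy (3) with $|d|\le2$, and let $\eta'\in W\eta$. Then $\mathrm{JH}(w,\mu)$ contains an obvious weight of $(w,\mu+\eta')$.*

*Proof:* Choose $\sigma\in W$ with $w\varphi\sigma^{-1}\eta=\eta'$. Choose $\nu_0\in X$ such that $x'=\sigma x(w,\mu)+\nu_0$ has values in $(0,1)$ on the simple coroots. Put $(w',\mu')=(\nu_0,\sigma)(w,\mu)$. Then $w'\eta=\sigma\eta'$, so
$$(w,\mu+\eta')\sim(w',\nu+\eta),\qquad\nu=\mu'+w'\eta-\eta.$$
Since $\mu'=px'-w'\varphi x'$, the values of $\nu$ and $px'$ on a simple coroot differ by at most $2n$. Thus $\nu\in X_{\rm reg}$ by genericity. The weight $V(\nu)$ is obvious for $(w,\mu+\eta')$, and it lies in $\mathrm{JH}(w',\mu')$ by (2). $\square$

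### 2.3 Representations with controlled weights

For a smooth $G$-representation $\Pi$, let $\mathcal W(\Pi)$ be the set of its irreducible $K$-subrepresentations, up to isomorphism. The following is our only global input.

**Proposition 2.5.** *Let $(w,\mu)$ be $(N-4n)$-generic. There is an admissible $G$-representation $\Pi$, injective as a smooth $K$-representation, such that $\mathcal W(\Pi)$ is contained in $\mathcal W^?(w,\mu)$ and contains all obvious weights of $(w,\mu)$.*

*Proof:* Choose a semisimple $\overline\rho:\mathrm{Gal}(\overline F/F)\to\mathrm{GL}_n(k)$ of inertial type $\tau(w,\mu)$. It is a sum of inductions of characters, so it has a potentially diagonalizable lift of regular weight.

By [EG, Cor. A.7] and its proof (see also [CEG+, §2.1]), there are a CM extension $E/E^+$ and a representation $\overline r$ of $\mathrm{Gal}(\overline E/E)$ with the following properties. Every place of $E^+$ above $p$ splits in $E$ and has completion $F$. At a chosen place above each of them, $\overline r$ restricts to $\overline\rho$. The image of $\overline r$ over $E(\zeta_p)$ is adequate, and $\overline r$ is potentially diagonalizably automorphic on a definite unitary group.

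By [LLHL, Thm. 1.1], every local factor of a modular weight of $\overline r$ lies in $\mathcal W^?(w,\mu)$. By [LLHL, Thm. 4.3.8], every tensor product of obvious weights is modular.

Fix one place above $p$, obvious weights at the others, and a sufficiently small tame level. The space of algebraic automorphic forms with infinite level at the fixed place is, as a $K$-representation, a finite sum of copies of $C^\infty(K,k)$. Its localization $\Pi$ at the maximal ideal of $\overline r$ is a $G$-stable direct summand, hence admissible and $K$-injective. Its weights are as required, after composing with $g\mapsto{}^tg^{-1}$ if weights are indexed by coefficient systems rather than by socles. $\square$

Injectivity will be used as follows: if a constituent of a finite dimensional $K$-representation $Y$ lies in $\mathcal W(\Pi)$, then $\mathrm{Hom}_K(Y,\Pi)\ne0$.

## 3 Supersingular modules and parahoric subgroups

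### 3.1 Supersingular modules

For $1\le i\le n-1$, let $\iota_i:\mathrm{SL}_2(\mathcal O_F)\to G$ be the embedding in rows and columns $i,i+1$. Put
$$\dot u=\begin{pmatrix}0&1_{n-1}\\p&0\end{pmatrix},\qquad\iota_0=\dot u\,\iota_1\dot u^{-1}.$$
The element $\dot u$ normalizes $I_0$, and $\dot u\,\iota_i\dot u^{-1}=\iota_{i-1}$ for all $i\in\mathbb Z/n$. Reading $c\in\mathbb F_q$ as its Teichmüller lift, put
$$n_i^+(c)=\iota_i\begin{pmatrix}1&c\\0&1\end{pmatrix},\quad n_i^-(c)=\iota_i\begin{pmatrix}1&0\\c&1\end{pmatrix},\quad S_i=\sum_{c\in\mathbb F_q}n_i^+(c)\,\iota_i\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
On $I_0$-invariants, the $S_i$ are the Hecke operators of the affine simple reflections. They satisfy the braid relations.

**Definition:** A *$\lambda$-vector* in a smooth representation $\pi$ is a nonzero $v\in\pi^{I_0}$ on which $\overline T$ acts by $\lambda$ and which is killed by all $S_i$, $i\in\mathbb Z/n$.

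Consider the subalgebra of $\mathcal H$ generated by $\overline T$, the $S_i$ and $p^{\pm1}\cdot\mathrm{id}$. The module $M(\lambda,b)$ is induced from its character given by $\lambda$, by $S_i\mapsto0$ and by $p\cdot \mathrm{id}\mapsto b$. Thus nonzero maps $M(\lambda,b)\to\pi^{I_0}$ correspond to $\lambda$-vectors on which $p\cdot\mathrm{id}$ acts by $b$. Rotating $\lambda$ cyclically does not change the isomorphism class.

If the $\lambda_i$ are pairwise distinct, the $M(\lambda,b)$ are simple, and they are precisely the simple supersingular modules in which $\lambda$ occurs ([Vig], [Oll, Thm. 5.14]).

**Lemma 3.1.** *Let $\lambda$ be generic. If some admissible representation contains a $\lambda$-vector, then every $M(\lambda,b)$ embeds into $\pi^{I_0}$ for an irreducible admissible supersingular $\pi$.*

*Proof:* By admissibility we may choose a $\lambda$-vector $v$ which is an eigenvector for $p\cdot\mathrm{id}$. After an unramified twist, the eigenvalue is $b$. The representation generated by $v$ has an irreducible quotient $\pi$, and $v$ has nonzero image in it. Since $F$ has characteristic zero, $\pi$ is admissible [Em, Prop. 2.2.13]. The simple module $M(\lambda,b)$ embeds into $\pi^{I_0}$, and this implies that $\pi$ is supersingular [Oll, §5.6]. $\square$

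### 3.2 The groups $\mathrm{GL}_2$ and $\mathrm{GL}_3$

Let $\chi$ be a character of the diagonal torus of $\mathrm{GL}_r(\mathbb F_q)$ whose consecutive components are distinct. Let $P(\chi)=k[\mathrm{GL}_r(\mathbb F_q)]\otimes_{k[\overline B]}\chi$, with generator $e=1\otimes1$, where $\overline B$ is the upper triangular subgroup. Write $\langle v\rangle$ for the subrepresentation generated by $v$.

We use the following standard facts [CL]. The cosocle $V(\chi)$ of $P(\chi)$ is irreducible. Products of the $S_i$ along reduced words do not kill $e$. If $r=2$, then $S_1^2e=0$ and $\langle S_1e\rangle\cong V(s_1\chi)$. If moreover $q=p$, then $P(\chi)/\langle S_1e\rangle=V(\chi)$.

Now let $r=3$ and $q=p$. Say that $\chi$ has *gaps* $(a,b)$, with $1\le a,b\le p-2$, if $\chi_1\chi_2^{-1}$ and $\chi_2\chi_3^{-1}$ have exponents $a$ and $b$. The next two statements also hold with the simple roots interchanged, by the diagram automorphism.

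**Lemma 3.2.** *Suppose $a+b\le p-2$, and put $Q=P(\chi)/\langle S_1e\rangle$. Then*
$$Q\supset\langle S_2e\rangle\supset\langle S_1S_2e\rangle\supset0$$
*is a composition series, with factors $V(\chi)$, $V(s_2\chi)$ and $V(s_1s_2\chi)$.*

*Proof:* By exactness of parabolic induction, $Q$ has dimension $(a+1)(p^2+p+1)$ and is isomorphic to $\langle S_1e'\rangle\subset P(s_1\chi)$ via $e\mapsto S_1e'$. Hence the three displayed submodules are nonzero. Their cosocles are the three listed representations, which are distinct, so the inclusions are strict. It remains to compare dimensions.

Put $c=p-1-a-b$ and $D(r,s)=(r+1)(s+1)(r+s+2)/2$. The three characters have gaps $(a,b)$, $(a+b,a+c)$ and $(c,a)$. The first and third give irreducible Weyl modules. The Weyl module for the second has one further constituent, with highest weight $(b-1,c-1)$ in terms of fundamental weights [Her, §3]. The lemma now follows from the identity
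$$D(a,b)+D(a+b,a+c)-D(b-1,c-1)+D(c,a)=(a+1)(p^2+p+1).\qquad\square$$

Put $f_i=-\sum_{c\in\mathbb F_p^\times}c^{-1}n_i^-(c)$. On a highest weight vector of $\mathrm{Sym}^m$, $m\le p-1$, it acts as the lowering operator of the Lie algebra.

**Corollary 3.3.** *Let $v$ be a nonzero $\overline B$-eigenvector of character $\chi$ in a representation of $\mathrm{GL}_3(\mathbb F_p)$, with $S_1v=0$.*

*(a) If $a+b\ge p$, every constituent of $\langle S_2v\rangle$ is $V(s_2\chi)$ or $V(s_1s_2\chi)$.*

*(b) If $a+b\le p-2$ and $S_2v=0$, then $f_1v$ is fixed by the $n_2^+(c)$, is killed by $S_2$, and generates $\mathrm{Sym}^{b+1}$ under $\iota_2$.*

*Proof:* (a) The vector $S_2v$ is killed by $S_2$. Its character has gaps $(a+b-p+1,\,p-1-b)$, whose sum is $a\le p-2$. Apply Lemma 3.2 with the roots interchanged. The last step of the series maps to zero, because $S_2S_1S_2v=S_1S_2S_1v=0$.

(b) By Lemma 3.2, $\langle v\rangle$ is the irreducible Weyl module $V(\chi)$. In it, $f_1v$ is a nonzero highest weight vector of weight $b+1\le p-2$ for the second $\mathrm{SL}_2$. $\square$

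If $n\ge3$, any two nodes of $\mathbb Z/n$ can be moved into $\{1,\dots,n-1\}$ by a power of $\dot u$. An $I_0$-invariant vector is fixed by $K_1$ and by the unipotent radical of every standard parabolic subgroup of $\overline G$. So these results apply to any two adjacent nodes, including the node $0$.

## 4 The general linear groups

We will repeatedly use Frobenius reciprocity in the following form. Suppose an $I_0$-invariant vector of $\Pi$ generates, under a standard Levi subgroup of $\overline G$, a representation with an irreducible subrepresentation $Y$. Then the parabolic induction of $Y$ has a nonzero map to $\Pi$, so one of its constituents lies in $\mathcal W(\Pi)$.

### 4.1 The case $F\ne\mathbb Q_p$

*Proof of Theorem A:* Since $f\ge2$, we may choose $\eta'\in W\eta$ with components
$$\eta'_0=(n-1,\dots,1,0),\qquad\eta'_1=(0,1,\dots,n-1).$$
The pair $(1,\lambda+\eta')$ has displacement $\eta'$. Let $\Pi$ be attached to it by Proposition 2.5. By Lemma 2.4 and injectivity, there is a nonzero $v\in\Pi^{I_0}$ of character $\lambda$.

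Suppose $S_iv\ne0$. After a rotation, this vector generates $V[i+1,i]$ under a $\mathrm{GL}_2$-block. So a constituent of $I(i+1,i)$ lies in $\mathcal W(\Pi)$. Lemma 2.3 gives the displacement $-g(i+1,i)\alpha_i$. But
$$\eta'+g(i+1,i)\alpha_i$$
is excessive. For $1\le i\le n-1$, use the first $i$ coordinates of component $0$. For $i=0$, use the last coordinate of component $1$. This contradicts Lemma 2.2. So $v$ is a $\lambda$-vector, and Lemma 3.1 applies. $\square$

### 4.2 The case $F=\mathbb Q_p$: existence

From now on $F=\mathbb Q_p$ and $n\ge3$. Put $t_i=k_i/(p-1)$, so that $g(i+1,i)=t_i$ and $g(i,i+1)=1-t_i$.

*Proof of Theorem B(a):* Rotate $\lambda$ so that (1) holds with $j=0$. Then
$$g(2,n)=t_0+t_1-1,\qquad g(1,n-1)=t_{n-1}+t_0-1.\tag{4}$$

*Step 1: the choice of $\Pi$.* Apply the construction of Lemma 2.3 to the single block $(n,1)$. It gives a pair $(w,\mu)$ satisfying (3) with $d=(1-t_0)\alpha_0$, where $w$ is the transposition of $1$ and $n$. The pair $(w,\mu+\eta)$ has displacement
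$$d_*=\eta+(1-t_0)(\varepsilon_n-\varepsilon_1).$$
Let $\Pi$ be attached to this last pair by Proposition 2.5.

*Step 2: a vector killed by $S_0$.* Choose integer lifts with $\lambda_n-\lambda_1=k_0$. Then $R_w(\mu)$ is induced from the cuspidal representation $R_s(\lambda_n+1,\lambda_1-1)$ of $\mathrm{GL}_2(\mathbb F_p)$ and the characters $\lambda_2,\dots,\lambda_{n-1}$. By (2) and a comparison of dimensions, this cuspidal representation has exactly the two constituents
$$V[n,1]\quad\text{and}\quad V(\lambda_1+p-2,\lambda_n+1).$$
The constituents of the representation induced from the second lie in $\mathrm{JH}(1,\lambda+\alpha_0)$. This pair has displacement $\alpha_0$, and the first coordinate of $d_*-\alpha_0$ is $n-1+t_0$. By Lemma 2.2, none of these constituents lies in $\mathcal W(\Pi)$.

By Lemma 2.4, $\mathrm{JH}(w,\mu)$ does meet $\mathcal W(\Pi)$. Hence a constituent of $I(n,1)$ lies in $\mathcal W(\Pi)$, and injectivity gives a nonzero map $I(n,1)\to\Pi$. This yields an $I_0$-invariant vector of character $(\lambda_n,\lambda_1,\dots,\lambda_{n-1})$ killed by $S_1$. Applying $\dot u$, we obtain a nonzero $v\in\Pi^{I_0}$ of character $\lambda$ with $S_0v=0$.

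*Step 3: the nodes $2\le i\le n-2$.* If $S_iv\ne0$, then after a rotation it generates $V[n,1]\otimes V[i+1,i]$. So a constituent of $I((n,1);(i+1,i))$ lies in $\mathcal W(\Pi)$. Lemma 2.3 gives the displacement $d'=(1-t_0)\alpha_0-t_i\alpha_i$. But $d_*-d'=\eta+t_i\alpha_i$ is excessive, by its first $i$ coordinates. Thus $S_iv=0$.

*Step 4: the node $1$.* Apply Corollary 3.3(a) to the block $(n,1,2)$, which has gaps $(k_0,k_1)$. If $S_1v\ne0$, then a constituent of $I(n,2,1)$ or of $I(2,n,1)$ lies in $\mathcal W(\Pi)$. In both sequences choose the entries $2$ and $1$. By (4),
$$g(2,1)=t_1=g(2,n)+g(n,1).$$
So in both cases Lemma 2.3 gives $d'=-t_1\alpha_1$. The first coordinate of $d_*-d'$ is
$$n-1+(t_0+t_1-1)=n-1+g(2,n).$$
Hence $d_*-d'$ is excessive, and $S_1v=0$.

*Step 5: the node $n-1$.* Apply Corollary 3.3(a), with the roots interchanged, to the block $(n-1,n,1)$. The sequences to consider are $(n,n-1,1)$ and $(n,1,n-1)$. Choose the entries $n$ and $n-1$. By (4),
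$$g(n,n-1)=t_{n-1}=g(n,1)+g(1,n-1),$$
so $d'=-t_{n-1}\alpha_{n-1}$ in both cases. The last coordinate of $d_*-d'$ is $-g(1,n-1)$, and its coordinates have the same sum as those of $\eta$. Its first $n-1$ coordinates therefore show that it is excessive. Thus $S_{n-1}v=0$.

We have shown that $v$ is a $\lambda$-vector. Lemma 3.1 finishes the proof. $\square$

**Remark:** The Galois representation $\overline\rho$ used here is the sum of an irreducible representation of dimension two and $n-2$ characters, and each summand may be twisted by an arbitrary unramified character. The $\lambda$-vectors span a finite dimensional space stable under the Hecke operators away from $p$. So some $M(\lambda,b)$ embeds into the invariants of a Hecke eigenspace whose local Galois representation is reducible. The functor of [GK1] attaches an irreducible representation to $M(\lambda,b)$. Hence the occurrence of a supersingular module in cohomology does not force the local Galois representation to be the one this functor predicts. For $n=3$, compare the non-ordinary vectors attached to ordinary $\overline\rho$ in [HLM].

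### 4.3 The case $F=\mathbb Q_p$: the obstruction

This subsection does not use section 2 or genericity.

*Proof of Theorem B(b):* Suppose $v$ is a $\lambda$-vector in a smooth representation.

*Step 1: a vector on which $K_1$ acts nontrivially.* The parahoric subgroup of the node $0$ acts on the span of the translates of $v$ through its reductive quotient, and this span is $\mathrm{Sym}^{k_0}$. Put $v'=f_0v$. This vector has character $\lambda+\varepsilon_1-\varepsilon_n$, is fixed by the upper unipotent subgroup of $K$, and satisfies
$$(1+pA)v'=v'+k_0A_{n1}v\qquad(A\in M_n(\mathbb Z_p)).\tag{5}$$
Moreover $S_iv'=0$ for $1\le i\le n-1$. For $i\in\{1,n-1\}$ this is Corollary 3.3(b). For the other $i$, the images of $\iota_i$ and $\iota_0$ commute.

Let $Y_0\subset Y$ be the $K$-representations generated by $v$ and by $v'$. By (5) and normality, $K_1$ acts trivially on $Y_0$ and on $Y/Y_0$, and $1+p^2M_n(\mathbb Z_p)$ acts trivially on $Y$. The representation $Y_0$ has the quotient $V(\lambda)$. Projection to its highest weight line gives a linear form $\ell:Y_0\to k$ with $\ell(v)=1$, invariant under the lower unipotent subgroup $U^-$ of $K$. Define
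$$\psi(A,y)=\ell\bigl((1+pA)y-y\bigr)\qquad(A\in M_n(\mathbb F_p),\ y\in Y/Y_0).$$
This is well defined, $\mathbb F_p$-bilinear and $U^-$-invariant. Writing $E_{ij}$ for the matrix units, (5) gives $\psi(E_{n1},v')=k_0\ne0$.

*Step 2: moving around the affine diagram.* In $Y/Y_0$, put $y_n=v'$ and $y_j=f_jy_{j+1}$ for $j=n-1,\dots,2$. The character of $y_j$ is $\lambda+\varepsilon_1-\varepsilon_j$. We have
$$n_j^-(c)^{-1}E_{j1}\,n_j^-(c)=E_{j1}-cE_{j+1,1},\qquad\sum_{c\ne0}c^{-1}=0.$$
Invariance of $\psi$ therefore gives $\psi(E_{j1},y_j)=-\psi(E_{j+1,1},y_{j+1})$. So all $y_j$ are nonzero, and
$$\psi(E_{21},y_2)\ne0.\tag{6}$$

We claim that $y_j$ is fixed by the $n_i^+(c)$ and killed by $S_i$ for $1\le i<j$. This holds for $j=n$. Assume it for $j+1$. For $i\le j-2$ it passes to $y_j$ by commutation. For $i=j-1$, use the block $(j-1,j,j+1)$. On this block $y_{j+1}$ has gaps $(k_{j-1},k_j+1)$ if $j>2$, and $(k_1+1,k_2+1)$ if $j=2$. Their sum is at most $p-2$, so Corollary 3.3(b), with the roots interchanged, proves the claim. It also shows that $y_2$ generates $\mathrm{Sym}^{k_1+2}$ under $\iota_1$.

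*Step 3: the $p$-th power.* Put $h=1+E_{21}\in U^-$ and lift $y_2$ to $y\in Y$. Since $k_1+3\le p-1$, we have $(h-1)^{p-1}y\in Y_0$. As $\ell$ is $h$-invariant, $\ell((h-1)^py)=0$. But $(h-1)^p=h^p-1$ on $Y$, and $h^p=1+pE_{21}$. Hence $\psi(E_{21},y_2)=0$, contradicting (6). $\square$

### 4.4 Subquotients and counting

*Proof of Theorem B(c):* Permute the components of $\lambda$ so that their exponents in $[0,p-2]$ increase, and call the result $\lambda'$. Its numbers $p-1-k'_i$ are positive and have sum $p-1$. As $n\ge3$, condition (1) holds for $\lambda'$. By subsection 4.2, there is an admissible $K$-injective $\Pi$ containing a $\lambda'$-vector.

Supersingularity is defined by the nilpotent action of an ideal of a central subalgebra of $\mathcal H$ [Oll]. So the maximal supersingular submodule $Z$ of $\Pi^{I_0}$ is a direct summand. Write $Z(\chi)$ for its $\chi$-eigenspace, where $\chi$ is a permutation of $\lambda$.

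For $\mathrm{GL}_2(\mathbb F_p)$, the periodic sequence of intertwiners between $P(\chi)$ and $P(s_1\chi)$ is exact. Parabolic induction and $\mathrm{Hom}_K(-,\Pi)$ are exact. Hence for $1\le i\le n-1$ the periodic sequence
$$\cdots\to Z(\chi)\xrightarrow{S_i}Z(s_i\chi)\xrightarrow{S_i}Z(\chi)\to\cdots$$
is exact, and $\dim Z(\chi)=\dim Z(s_i\chi)$. Since $Z(\lambda')\ne0$, also $Z(\lambda)\ne0$.

Choose an eigenvector $v\in Z(\lambda)$ for $p\cdot\mathrm{id}$, and twist so that its eigenvalue is $b$. Let $\pi$ be an irreducible quotient of the representation generated by $v$. The image of $v$ generates a supersingular submodule of $\pi^{I_0}$ in which $\lambda$ occurs, so $M(\lambda,b)$ is one of its subquotients. As in Lemma 3.1, $\pi$ is admissible and supersingular. $\square$

**Corollary 4.1.** *Let $n=3$ or $4$ and let $\lambda$ be generic. Then $M(\lambda,b)$ is realizable if and only if $\sum_ik_i\ne p-1$.*

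*Proof:* We have $\sum k_i=m(p-1)$ with $1\le m\le n-1$. If $m=1$, then $k_i+k_{i+1}\le p-1-N$ for all $i$, and Theorem B(b) applies. If $m=n-1$, every $j$ satisfies (1). There remains $n=4$, $m=2$. No sum $k_i+k_{i+1}$ equals $p-1$. So one of $k_0+k_1$, $k_2+k_3$ and one of $k_1+k_2$, $k_3+k_0$ is at least $p$. These two sums share an index, which satisfies (1). $\square$

**Corollary 4.2.** *Fix $n\ge3$. Among the isomorphism classes of simple supersingular modules for $\mathrm{GL}_n(\mathbb Q_p)$ with a given action of $p\cdot\mathrm{id}$, let $r_n(p)$ be the proportion of realizable ones. Then*
$$1-(2/3)^{\lfloor(n-1)/3\rfloor}\le\liminf_{p\to\infty}r_n(p)\le\limsup_{p\to\infty}r_n(p)\le1-\frac1{(n-1)!}.$$
*Moreover $r_3(p)\to1/2$ and $r_4(p)\to5/6$.*

*Proof:* There are $O(p^{n-1})$ non-generic characters, and each occurs in a bounded number of these modules. The other modules correspond to generic characters modulo the free action of rotation. So we may count characters. As $p\to\infty$, the point $(t_0,\dots,t_{n-2})$ becomes equidistributed in $[0,1]^{n-1}$.

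For three consecutive coordinates, (1) has limiting probability $\int_0^1t^2\,dt=1/3$. There are $\lfloor(n-1)/3\rfloor$ disjoint triples, which gives the lower bound. The condition $\sum k_i=p-1$ means $t_0+\dots+t_{n-2}<1$, and this region has volume $1/(n-1)!$. Theorem B(b) gives the upper bound, and Corollary 4.1 gives the two limits. $\square$
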